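\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{crr}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\title[A converse to Gray stability]{A converse to Gray stability and the non-rigidity of hypersurfaces in contact geometry}
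\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study distributions on a closed manifold all of whose deformations are generated by isotopies. Our main result is that, in rank at least two, contact structures are the only ones. No regularity is assumed, but hyperplane distributions in even dimension must satisfy an orientability condition. As a consequence, no closed two-sided hypersurface in a contact manifold is rigid, not even infinitesimally. This determines the codimensions in which there are rigid regular coisotropic submanifolds with orientable normal bundle.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper asks how far Gray's stability theorem \cite{gray} extends beyond contact structures. Call a distribution $D$ on a closed manifold \emph{stable} if every smooth path of distributions starting at $D$ is generated by an isotopy for small times. Contact structures are stable. Whether anything else is stable matters for the deformation theory of coisotropic submanifolds. A hypersurface $C$ in a contact manifold $(M,\xi)$ is always coisotropic, and if it is transverse to $\xi$ and rigid, then the distribution $TC\cap\xi$ must be stable at least infinitesimally. Geudens and Tortorella \cite{GT} proved that a compact regular coisotropic submanifold is rigid if its characteristic foliation is Hausdorff and the generic leaf has vanishing first cohomology. This gives examples in all codimensions $k\geq2$, but it never applies to hypersurfaces.

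The earlier work on stability of distributions falls into three groups:
\begin{itemize}
\item \emph{Local results.} A germ of a distribution of rank $r$ in dimension $m$ can only be stable if $r=1$, $r=m-1$ or $(r,m)=(2,4)$, see \cite{generic,montgomery}. Besides contact structures, the stable germs include line fields, even contact structures, Engel structures and Martinet's degenerate hyperplane distributions \cite{martinet,zhitomirskii}.
\item \emph{Relative versions of Gray's theorem.} A deformation is trivial when its characteristic foliation is kept fixed. This is due to Golubev \cite{golubev} for Engel structures, to Montgomery and Zhitomirskii \cite{MZ} for corank one distributions with fixed Cauchy characteristics, and to Jakubczyk and Zhitomirskii \cite{JZ} in the presence of singularities. For coisotropic submanifolds it is the main theorem of \cite{GT}, which extends \cite{tortorella}.
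\item \emph{Instability results.} Gershkovich observed that the Engel structures obtained by prolonging contact structures are unstable, and Montgomery found functional moduli for Engel domains \cite{montgomery}. Golubitsky and Tischler \cite{GoTi} proved that closed manifolds carry no stable differential \emph{forms}. This says nothing about their kernels, as contact structures show.
\end{itemize}

These results leave open whether some other even contact, Engel or Martinet distribution is stable. The usual source of moduli is the holonomy of a closed characteristic. But closed characteristics need not exist, and no smooth closing lemma is available to create them. Our argument does not use them.

We call a hyperplane distribution $D$ on a $2n$-dimensional manifold $N$ \emph{two-sided} if
\[
w_1(N)=(n+1)\,w_1(TN/D).
\]
This holds for instance if $N$ and $D$ are orientable. Our main result (see Thm.~\ref{thm:main}) is the following converse to Gray's theorem.

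\begin{main}
Let $D$ be a distribution of rank $r$ on a closed connected manifold of dimension $m$, where $2\leq r<m$. If $m$ is even and $r=m-1$, assume that $D$ is two-sided. Then the following are equivalent:
\begin{enumerate}
\item $D$ is stable,
\item $D$ is infinitesimally stable,
\item $D$ is a contact structure.
\end{enumerate}
\end{main}

\noindent
Nothing is assumed about the brackets of $D$: the rank of its curvature and its growth vector may vary from point to point. In particular, Gray's theorem fails for \emph{every} Engel structure and for \emph{every} two-sided even contact structure on a closed manifold. Two cases are not covered, namely line fields in dimension at least three, and hyperplane distributions in even dimension that are not two-sided (see Rem.~\ref{rem:open}).

\vspace{0.2cm}

The Main Theorem also classifies the submanifolds of a contact manifold that are rigid among \emph{all} nearby submanifolds (see Thm.~\ref{thm:sub} and Cor.~\ref{cor:H1}).

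\begin{crr}
Let $C$ be a closed connected submanifold of a contact manifold $(M,\xi)$, with $\dim C\geq2$.
\begin{enumerate}
\item If $C$ is orientable and $\xi$ is coorientable, then $C$ is rigid among all submanifolds exactly when it is a contact submanifold.
\item If $C$ is a two-sided hypersurface, then it is not rigid. If moreover $C$ is regular, then its deformation cohomology $H^1(\F,\ell)$ is non-zero, and it is infinite dimensional when $C$ is convex.
\end{enumerate}
\end{crr}

\noindent
Together with \cite{GT}, this shows that closed rigid regular coisotropic submanifolds with orientable normal bundle exist in codimension $k\geq1$ if and only if $k\geq2$.

\bigskip
\textbf{Overview of the paper.}

In Section~\ref{sec:setup}, we define infinitesimal stability and express it in terms of the tautological one-form on the sphere bundle of the annihilator of $D$. This lets us treat hyperplane distributions and plane fields in dimension four together.

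\vspace{0.2cm}

Section~\ref{sec:equation} contains the global part of the proof. It concerns the operator $L=X-\frac1n\dv X$ of a vector field $X$ on a closed $2n$-manifold. If the image of $L$ contains a positive function, then $X$ has an open set of wandering orbits (see Prop.~\ref{prop:dividing}). This step adapts Giroux's dividing set \cite{giroux}. We then show that wandering orbits force the cokernel of $L$ to be infinite dimensional (see Prop.~\ref{prop:wandering}). Comparing the two ends of a wandering orbit is an old idea, which underlies Kopell's work \cite{kopell} and Mather's invariant for diffeomorphisms of the interval. Here, however, nothing is known about the limit sets, and we only use that the total volume is finite.

\vspace{0.2cm}

In Section~\ref{sec:local}, we bound the degeneracies of an infinitesimally stable distribution by counting jets. In Section~\ref{sec:stability}, we deduce that the characteristic vector field of \cite{martinet,JZ} satisfies the hypotheses of Section~\ref{sec:equation}, and we prove the Main Theorem. Section~\ref{sec:application} proves the Corollary. Two algebraic lemmas are deferred to the Appendix.

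\section{Background and setup}\label{sec:setup}

All objects are smooth. Throughout, $N$ is a closed connected manifold of dimension $m$, and $D\subset TN$ is a subbundle of rank $r$ with $0<r<m$.

\subsection{Stable distributions}

Vector fields act infinitesimally on $D$ through the first order operator
\[
\delta_D\colon\mathfrak{X}(N)\longrightarrow\Gamma(D^*\otimes TN/D),\qquad (\delta_DV)(W)=[W,V]\ \text{mod}\ D.
\]
If a one-form $\alpha$ annihilates $D$, then
\begin{equation}\label{eq:delta}
(\Lie_V\alpha)|_D=\alpha\circ\delta_DV.
\end{equation}

\begin{defi}
We call $D$ \textbf{stable} if for every smooth path of distributions $D_t$ with $D_0=D$, there is an isotopy $\psi_t$ of $N$ such that $D_t=(\psi_t)_*D$ for small $t$. We call $D$ \textbf{infinitesimally stable} if $\delta_D$ is surjective.
\end{defi}

The following facts are classical.

\begin{lemma}\label{lem:classical}
\begin{enumerate}
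\item Contact structures are stable, and stable distributions are infinitesimally stable.
\item If $D$ is infinitesimally stable, then $r=1$, $r=m-1$ or $(r,m)=(2,4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first statement is Gray's theorem, since the contact condition is open. For the second, identify $TN/D$ with a complement to $D$. Given $\sigma\in\Gamma(D^*\otimes TN/D)$, let $D_t$ be the graph of $t\sigma$. Suppose that $D_t=(\psi_t)_*D$, and let $V$ be the velocity of $\psi_t$ at $t=0$. For $W\in\Gamma(D)$, differentiating the relation $(\psi_t)_*W\in\Gamma(D_t)$ gives $[W,V]\ \text{mod}\ D=\sigma(W)$.

(2) At any point, $\delta_D$ maps $(k+1)$-jets onto $k$-jets. Hence
\[
m\binom{m+k+1}{m}\geq r(m-r)\binom{m+k}{m}
\]
for all $k$. Letting $k\to\infty$ gives $r(m-r)\leq m$, which leaves only the listed cases.
\end{proof}

\subsection{The tautological one-form}\label{sec:taut}

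Fix a fiber metric on the annihilator $D^\circ\subset T^*N$. Let $\pi\colon Y\to N$ be its unit sphere bundle and $\tau\colon Y\to Y$ the antipodal map. A function, form or vector field on $Y$ is \textbf{even} if it is preserved by $\tau$, and \textbf{odd} if $\tau$ changes its sign. The \textbf{tautological form}
\[
\theta\in\Omega^1(Y),\qquad \theta_p=p\circ d\pi,
\]
is odd and nowhere zero. In a local orthonormal frame $\alpha_i$ of $D^\circ$, with fiber coordinates $p_i$, it reads $\theta=\sum p_i\alpha_i$. Here and below we omit $\pi^*$ from the notation.

\begin{defi}
Let $\beta\in\Omega^1(Y)$.
\begin{enumerate}
\item We call $\beta$ \textbf{linear} if $\beta_p=p\circ\sigma\circ d\pi$ for some $\sigma\in\Omega^1(N,TN/D)$. Locally this means that $\beta=\sum p_i\sigma_i$ for one-forms $\sigma_i$ on $N$.
\item We call $\beta$ \textbf{trivial} if $\beta=\Lie_V\theta+h\theta$ for some $V\in\mathfrak{X}(Y)$ and $h\in C^\infty(Y)$.
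\end{enumerate}
\end{defi}

If $r=m-1$, then $Y$ is a double cover of $N$, and the linear forms are exactly the odd ones.

\begin{lemma}\label{lem:trivial}
If $D$ is infinitesimally stable, then every linear form is trivial. Moreover, $V$ can be chosen so that the function $\theta(V)$ is odd.
\end{lemma}

\begin{proof}
Let $\beta$ be the linear form defined by $\sigma$. Choose $V_0\in\mathfrak{X}(N)$ with $\delta_DV_0=\sigma|_D$, and lift it to $V_1\in\mathfrak{X}(Y)$. Locally,
\[
\Lie_{V_1}\theta=\sum p_i\Lie_{V_0}\alpha_i+\sum V_1(p_i)\alpha_i.
\]
By \eqref{eq:delta}, we get $\beta-\Lie_{V_1}\theta=\sum q_i\alpha_i$ for a section $q$ of $\pi^*D^\circ$. Decompose $q=hp+q^\perp$ with $q^\perp$ orthogonal to $p$. Then $q^\perp$ defines a vertical vector field $V_2$ on $Y$, and $\Lie_{V_2}\theta=\sum q_i^\perp\alpha_i$. So $V=V_1+V_2$ satisfies $\beta=\Lie_V\theta+h\theta$. The function $\theta(V)=\langle p,V_0\rangle$ is odd.
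\end{proof}

For $y\in Y$ and $k\geq0$, we set
\[
K_y:=\ker\big(d\theta|_{\ker\theta_y}\big),\qquad \eta_k:=\theta\wedge(d\theta)^k.
\]
If $d\theta$ has rank $2s$ on $\ker\theta_y$, then $\dim Y=1+2s+\dim K_y$. In this case $\eta_{s+1}$ vanishes at $y$, while $\eta_s$ at $y$ is the pullback of a volume form on $T_yY/K_y$.

Given $\beta\in\Omega^1(Y)$, a dot denotes the derivative at $t=0$ along the path $\theta+t\beta$. Thus $\dot\eta_0=\beta$, and for $k\geq1$,
\begin{equation}\label{eq:var1}
\dot\eta_k=\beta\wedge(d\theta)^k+k\,\eta_{k-1}\wedge d\beta.
\end{equation}
If $\beta=\Lie_V\theta+h\theta$ is trivial, then also
\begin{equation}\label{eq:var2}
\dot\eta_k=\Lie_V\eta_k+(k+1)h\,\eta_k.
\end{equation}

\section{A cohomological equation}\label{sec:equation}

This section is independent of the previous one. We work in the following setup.

\vspace{0.2cm}
\noindent\fbox{\parbox{0.97\textwidth}{
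Let $S$ be a non-empty closed manifold of dimension $2n\geq2$, with a volume form $\Omega_S$ and an auxiliary Riemannian metric.
\begin{itemize}
\item Let $X\in\mathfrak{X}(S)$ have flow $\phi_t$, and set $c:=\frac1n\dv X$.
\item Define $L\colon C^\infty(S)\to C^\infty(S)$ by $Lu:=X(u)-cu$.
\item Set $\lambda_t:=\exp\int_0^tc\circ\phi_s\,ds$.
\end{itemize}
}}
\vspace{0.2cm}

\noindent
With this notation, we have
\begin{equation}\label{eq:flow}
\phi_t^*\Omega_S=\lambda_t^n\,\Omega_S\qquad\text{and}\qquad \frac{d}{dt}\,\frac{u\circ\phi_t}{\lambda_t}=\frac{(Lu)\circ\phi_t}{\lambda_t}.
\end{equation}

\begin{defi}
We call $X$ \textbf{admissible} if its linearization at every zero has trace zero and rank at least two.
\end{defi}

The rank condition says that near each zero, two components of $X$ are part of a coordinate system. This has two consequences. The set $\{X\neq0\}$ meets each component of $S$ in a dense connected subset, and the function $|X|^{-3/2}$ is integrable on $S$.

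\subsection{Positive functions in the image}

\begin{prop}\label{prop:dividing}
Let $X$ be admissible, and assume that $Lv\geq\epsilon|X|^2$ for some $v\in C^\infty(S)$ and $\epsilon>0$. Then
\[
\Gamma:=\{z\in S:\ v(z)=0,\ X_z\neq0\}
\]
is a non-empty hypersurface transverse to $X$, and the map $\Gamma\times\R\to S$, $(z,t)\mapsto\phi_t(z)$, is injective.
\end{prop}

\begin{proof}
Along $\Gamma$ we have $X(v)=Lv>0$, so $\Gamma$ is a hypersurface transverse to $X$. By \eqref{eq:flow}, the function $t\mapsto v(\phi_t(z))/\lambda_t(z)$ is strictly increasing for $z\in\Gamma$. Hence it vanishes only at $t=0$, which gives injectivity.

Suppose that $\Gamma$ is empty. We may assume that $S$ is connected. Then $v$ has constant sign on the dense connected set $\{X\neq0\}$. Replacing $(X,v)$ by $(-X,-v)$ does not change $Lv$, so we may assume that $v\geq0$.

\vspace{0.2cm}
\noindent\underline{Claim:} $v>0$ everywhere.

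\vspace{0.1cm}
\noindent
Suppose that $v(z)=0$. Then $X_z=0$, so $c(z)=0$. Moreover $dv_z=0$, and the Hessian $G$ of $v$ at $z$ is positive semi-definite. Let $B$ be the linearization of $X$ at $z$. The product $cv$ vanishes to third order at $z$. So the quadratic terms of the inequality $Lv\geq\epsilon|X|^2$ give
\[
G(Be,e)\geq\epsilon|Be|^2\qquad\text{for all}\ e\in T_zS.
\]
Choose a basis $e_i$ in which $G$ is diagonal with entries $0$ or $1$. If $G(e_i,e_i)=0$, then the inequality gives $Be_i=0$. If $G(e_i,e_i)=1$, then it gives $B_{ii}\geq\epsilon|Be_i|^2$. Therefore $\tr B\geq\epsilon\sum|Be_i|^2>0$, which contradicts admissibility. This proves the claim.

\vspace{0.2cm}

The vector field $v^{-n}X$ is now smooth on $S$, and
\[
\dv(v^{-n}X)=-n\,v^{-n-1}Lv.
\]
This function is non-positive and not identically zero, contradicting Stokes' theorem.
\end{proof}

\subsection{Wandering orbits}

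Let $T\subset S$ be an open disc of dimension $2n-1$ transverse to $X$, and assume that
\[
\Psi\colon T\times\R\longrightarrow S,\qquad (z,t)\longmapsto\phi_t(z),
\]
is injective. Then $\Psi$ is a diffeomorphism onto an open set $U$. Fix $\chi\in C^\infty(\R)$ which equals $0$ near $-\infty$ and $1$ near $+\infty$. To each $f\in C^\infty_c(T)$ we assign the function $g_f\in C^\infty_c(U)$ given by
\[
g_f(\phi_t(z))=\chi'(t)\lambda_t(z)f(z).
\]

\begin{prop}\label{prop:wandering}
Let $X$ be admissible. Then the subspace
\[
\big\{f\in C^\infty_c(T):\ g_f=(Lu)|_U\ \text{for some}\ u\in C^\infty(S)\big\}
\]
has infinite codimension in $C^\infty_c(T)$.
\end{prop}

\begin{proof}
Let $\cB_\pm\subset C^\infty(T)$ be the vector space of those $w$ for which there exist $u\in C^\infty(S)$ and $t_0\in\R$ such that
\begin{equation}\label{eq:B}
u(\phi_t(z))=\lambda_t(z)w(z)\qquad\text{for all}\ z\in T\ \text{and}\ \pm t>t_0.
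\end{equation}
Assume that $g_f=(Lu)|_U$. By \eqref{eq:flow}, there is $w\in C^\infty(T)$ such that
\[
u(\phi_t(z))=\lambda_t(z)\big(w(z)+\chi(t)f(z)\big).
\]
Then $w\in\cB_-$ and $w+f\in\cB_+$, so $f\in\cB_++\cB_-$. We will show that this sum is small.

\vspace{0.2cm}
\noindent\underline{Claim 1:} For almost every $y\in T$, neither $j^6_y\cB_+$ nor $j^6_y\cB_-$ contains all $6$-jets at $y$.

\vspace{0.1cm}
\noindent
We treat $\cB_+$, the other case being symmetric. By \eqref{eq:flow}, we have $\Psi^*\Omega_S=\lambda_t^n\,dt\wedge(\iota_X\Omega_S)|_T$. Since $|X|^{-3/2}$ is integrable on $U$, almost every $y\in T$ satisfies
\[
\int_\R\lambda_t(y)^n\,|X_{\phi_t(y)}|^{-3/2}\,dt<\infty.
\]
Fix such a point $y$, and choose $t_i\to+\infty$ along which the integrand tends to zero. Write $x_i=\phi_{t_i}(y)$ and $\mu_i=\lambda_{t_i}(y)$. Since $|X|$ is bounded, we get
\[
\mu_i\to0,\qquad\text{and}\qquad |X_{x_i}|\geq\mu_i^{2n/3}\ \ \text{for large}\ i.
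\]
Let $\Lambda_i\colon T_yT\to X_{x_i}^\perp$ be the composition of $d\phi_{t_i}$ with the orthogonal projection. Below, $C$ denotes constants independent of $i$. By \eqref{eq:flow},
\[
|\det\Lambda_i|\leq C\mu_i^n/|X_{x_i}|\leq C\mu_i^{n/3}.
\]
As $\dim T=2n-1$, there are unit vectors $e_i\in T_yT$ with
\begin{equation}\label{eq:contracted}
|\Lambda_ie_i|^6\leq C\mu_i^{2n/(2n-1)}.
\end{equation}
After passing to a subsequence, the $e_i$ converge to a unit vector $e$.

Now let $w\in\cB_+$ satisfy $j^5_yw=0$, and let $Q$ be its Taylor term of degree $6$ at $y$. Take $u$ as in \eqref{eq:B}. For large $i$, that equation holds near $(y,t_i)$. So the $5$-jet of $u$ at $x_i$ vanishes, and its Taylor term $Q_i$ of degree $6$ satisfies
\[
Q_i\big(d\phi_{t_i}(e_i)+aX_{x_i}\big)=\mu_i\,Q(e_i)\qquad\text{for all}\ a\in\R.
\]
The polynomials $Q_i$ are uniformly bounded, because $u$ is smooth on the compact manifold $S$. Using \eqref{eq:contracted}, we obtain
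\[
|Q(e_i)|=\mu_i^{-1}|Q_i(\Lambda_ie_i)|\leq C\mu_i^{1/(2n-1)}\longrightarrow0.
\]
Hence $Q(e)=0$. Since $e$ does not depend on $w$, this proves Claim 1.

\vspace{0.2cm}
\noindent\underline{Claim 2:} On some non-empty open subset of $T$, there are linear differential operators $\mathcal{E}_\pm$ of order at most $6$, with principal symbols non-zero at every point, such that $\mathcal{E}_\pm$ annihilates $\cB_\pm$.

\vspace{0.1cm}
\noindent
Choose a point of $T$ at which $\dim j^6_y\cB_+$ is maximal, and elements of $\cB_+$ whose $6$-jets form a basis of $j^6_y\cB_+$ there. These jets stay independent nearby, so by maximality they remain a basis. Thus the spaces $j^6_y\cB_+$ form a smooth subbundle of the bundle of $6$-jets over an open set. It is a proper subbundle by Claim 1. A non-zero local section of its annihilator is a differential operator $\mathcal{E}_+$ which annihilates $\cB_+$. We shrink the open set so that the principal symbol of $\mathcal{E}_+$ is non-zero at every point. Repeating the argument for $\cB_-$ inside this set proves Claim 2.

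\vspace{0.2cm}

Pick $y$ in the open set of Claim 2. The space of $k$-jets at $y$ has dimension $J_k=\binom{k+2n-1}{2n-1}$, and Lemma~\ref{lem:jets} gives $\dim j^k_y\cB_\pm\leq J_k-J_{k-6}$. Every $k$-jet is realized by an element of $C^\infty_c(T)$. So the codimension in question is at least
\[
J_k-2(J_k-J_{k-6})=2J_{k-6}-J_k
\]
for every $k\geq6$. This tends to infinity with $k$.
\end{proof}

\subsection{The obstruction}

We combine the two propositions in the form needed later.

\begin{thm}\label{thm:equation}
Let $X$ be admissible, and let $\tau$ be a free involution of $S$ for which $X$ is odd. Assume that $Lv\geq\epsilon|X|^2$ for some odd function $v$ and some $\epsilon>0$. Let $S^\circ\subset S$ be open, dense and $\tau$-invariant. Then the even functions in $C^\infty_c(S^\circ)$ span an infinite dimensional subspace of $C^\infty(S)/L(C^\infty(S))$.
\end{thm}

\begin{proof}
The hypersurface $\Gamma$ of Prop.~\ref{prop:dividing} is $\tau$-invariant. The orbits through $\Gamma$ fill a non-empty open set, which must meet $S^\circ$. So there are an open disc $T\subset\Gamma$ and an open interval $I$ such that $\phi_t(T)\subset S^\circ$ for $t\in I$. Shrinking $T$, we can assume that $T\cap\tau(T)=\emptyset$. Define $U$ and $g_f$ as above, with $\chi'$ supported in $I$.

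Since $X$ is odd, $\tau(U)$ is the union of the orbits through $\tau(T)$. It is disjoint from $U$ by Prop.~\ref{prop:dividing}. Hence $g_f+g_f\circ\tau$ is an even function in $C^\infty_c(S^\circ)$ which restricts to $g_f$ on $U$. The result follows from Prop.~\ref{prop:wandering}.
\end{proof}

\section{Degeneracies}\label{sec:local}

We return to the notation of \S\ref{sec:taut}. The aim of this section is to bound $\dim K_y$, for hyperplane distributions and for plane fields in dimension four.

\subsection{Hyperplane distributions}

Assume that $r=m-1$ and that $D$ is infinitesimally stable. Fix $y\in Y$. Every germ of a one-form at $y$ extends to an odd form, so by Lemma~\ref{lem:trivial} it is the germ of a trivial form.

Set $\rho=\dim K_y$ and write $m=1+2s+\rho$. Near $y$, choose a vector field $R$ with $\theta(R)=1$, and a subbundle $E\subset\ker\theta$ of rank $2s$ on which $d\theta$ is non-degenerate. Let $\zeta_1,\ldots,\zeta_\rho$ be a frame for the $d\theta$-orthogonal of $E$ in $\ker\theta$. At $y$, it is a basis of $K_y$. The skew-symmetric matrix
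\[
A=(A_{ij}),\qquad A_{ij}:=d\theta(\zeta_i,\zeta_j),
\]
vanishes at $y$. Let $\mathbf{e}=(e_1,\ldots,e_{2s})$ be a frame of $E$. Then the function $f:=\eta_s(R,\mathbf{e})$ has no zeros, and
\begin{equation}\label{eq:components}
\eta_{s+1}(R,\mathbf{e},\zeta_i,\zeta_j)=(s+1)fA_{ij}.
\end{equation}

\begin{lemma}\label{lem:independent}
The differentials $dA_{ij}$, for $i<j$, are linearly independent at $y$.
\end{lemma}

\begin{proof}
Let $\beta=\Lie_V\theta+h\theta$ vanish at $y$. We evaluate \eqref{eq:var1} and \eqref{eq:var2} for $k=s+1$ on $(R,\mathbf{e},\zeta_i,\zeta_j)$ at $y$. There $\eta_{s+1}$ vanishes and $\eta_s$ has kernel $K_y$. With \eqref{eq:components}, this gives
\[
d\beta_y(\zeta_i,\zeta_j)=dA_{ij}(V_y).
\]
The left hand side can be any skew-symmetric matrix, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:three}
We have $\dim K_y\leq3$ for all $y\in Y$.
\end{prop}

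\begin{proof}
Assume that $\rho\geq2$. Write a vector field near $y$ as $V=uR+V_E+\sum w_j\zeta_j$, with $V_E$ in $E$. Then
\[
(\Lie_V\theta+h\theta)(\zeta_i)=(\mathcal{D}u)_i-(Aw)_i,\qquad\text{where}\quad(\mathcal{D}u)_i:=\zeta_i(u)+u\,d\theta(R,\zeta_i).
\]
Let $\cO$ be the ring of formal power series at $y$, with maximal ideal $\fm$. Since every germ is trivial, we have for all $k$,
\begin{equation}\label{eq:onto}
\cO^\rho=\mathcal{D}(\cO)+A\,\cO^\rho+\fm^{k+1}\cO^\rho.
\end{equation}
Set $J_k=\dim\cO/\fm^{k+1}$ and $H_k=J_k-J_{k-1}=\binom{k+m-1}{m-1}$. Modulo $\fm^{k+1}$, the term $\mathcal{D}u$ only depends on $u$ modulo $\fm^{k+2}$, and $Aw$ only depends on $w$ modulo $\fm^k$. By Lemma~\ref{lem:independent}, the functions $A_{ij}$ with $i<j$ are part of a coordinate system. So a non-zero homogeneous polynomial of degree $q$ in these functions vanishes to order exactly $q$.

\vspace{0.2cm}
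\noindent\underline{Case $\rho=2q+1$.} The Pfaffians of the principal $2q\times2q$ submatrices of $A$, taken with alternating signs, form a vector $z\in\cO^\rho$ with $Az=0$. It vanishes to order exactly $q$, so its multiples span a space of dimension $J_{k-q-1}$ modulo $\fm^k$. Therefore \eqref{eq:onto} gives
\[
\rho J_k\leq J_{k+1}+\rho J_{k-1}-J_{k-q-1},
\]
that is, $\rho H_k\leq H_{k+1}+H_k+\dots+H_{k-q}$. Dividing by $H_k$ and letting $k\to\infty$, we get $2q+1\leq q+2$. Hence $\rho\leq3$.

\vspace{0.2cm}
\noindent\underline{Case $\rho=2q$.} The Pfaffian $F=\Pf A$ vanishes to order exactly $q$, and the Pfaffian version of Cramer's rule gives $F\cO^\rho\subset A\,\cO^\rho$. Since $\mathcal{D}$ has order one, it follows that $\mathcal{D}(F^2\cO)\subset A\,\cO^\rho$. By \eqref{eq:onto}, the operator $\mathcal{D}$ induces a surjection
\[
\cO/(F^2\cO+\fm^{k+2})\longrightarrow\cO^\rho/(A\,\cO^\rho+\fm^{k+1}\cO^\rho).
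\]
The source has dimension $J_{k+1}-J_{k+1-\rho}$, and the target has dimension at least $\rho J_k-\rho J_{k-1}=\rho H_k$. Hence
\[
0\leq\sum_{i=0}^{\rho-1}(H_{k+1-i}-H_k)=\frac{\rho(3-\rho)}{2}\cdot\frac{k^{m-2}}{(m-2)!}+O(k^{m-3}).
\]
Again $\rho\leq3$.
\end{proof}

\subsection{Plane fields in dimension four}\label{sec:24}

Assume that $(r,m)=(2,4)$, so that $Y$ is a circle bundle and $\dim Y=5$. Choose a local coframe $\alpha_1,\alpha_2,\varepsilon_1,\varepsilon_2$ on $N$, where $\alpha_1,\alpha_2$ is an orthonormal frame of $D^\circ$. Denote the dual frame by $R_1,R_2,W_1,W_2$. In terms of the fiber angle $\varphi$, we have $\theta=\cos\varphi\,\alpha_1+\sin\varphi\,\alpha_2$. We set
\begin{align*}
\gamma&:=\cos\varphi\,d\alpha_1+\sin\varphi\,d\alpha_2,& R&:=\cos\varphi\,R_1+\sin\varphi\,R_2,\\
a_i&:=d\alpha_i(W_1,W_2),& a&:=\cos\varphi\,a_1+\sin\varphi\,a_2,
\end{align*}
and write a prime for the derivative with respect to $\varphi$. Then $d\theta=d\varphi\wedge\theta'+\gamma$. A frame of $\ker\theta$ is given by $\partial_\varphi$, $R'$ and
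\[
\zeta_j:=W_j-\gamma(W_j,R')\,\partial_\varphi,\qquad j=1,2.
\]
It satisfies
\[
d\theta(\partial_\varphi,R')=1,\qquad d\theta(\zeta_j,\partial_\varphi)=d\theta(\zeta_j,R')=0,\qquad d\theta(\zeta_1,\zeta_2)=a.
\]

\begin{lemma}\label{lem:24}
\begin{enumerate}
\item We have $K_y\neq0$ exactly when $a(y)=0$, and such points exist. At these points, $K_y$ has basis $\zeta_1,\zeta_2$, and $d\pi$ is injective on $K_y$.
\item On the set $\{a=0\}$, we have $\zeta_j(a)=b_j$, where $b_j$ is a linear combination of $\cos\varphi$ and $\sin\varphi$ whose coefficients are smooth local functions on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the formulas above, since $a$ vanishes somewhere on each fiber. For item (2), consider the local vector field $Z:=a_1R_1+a_2R_2$ on $N$. We have $Z=aR+a'R'$. So where $a=0$,
\[
\zeta_j(a)=W_j(a)-\gamma(W_j,a'R')=W_j(a)-\gamma(W_j,Z).
\]
The last expression has the required form.
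\end{proof}

\section{Stability}\label{sec:stability}

This section is devoted to the following theorem, which contains the Main Theorem.

\begin{thm}\label{thm:main}
Let $D$ be a distribution of rank $0<r<m$ on a closed connected $m$-manifold, where $r\geq2$ or $m=2$. If $m$ is even and $r=m-1$, assume that $D$ is two-sided. Then $D$ is stable if and only if it is infinitesimally stable, if and only if it is a contact structure.
\end{thm}

The proof has two ingredients. The first is the characteristic vector field of $D$, which we show to be admissible (see Prop.~\ref{prop:char}). The second is a deformation of $D$ that is positive on this vector field (see Lemma~\ref{lem:positive}). The following lemma provides the link with Section~\ref{sec:equation}.

\begin{lemma}\label{lem:link}
Let $S\subset Y$ be a closed submanifold of dimension $2n\geq2$ with a volume form $\Omega_S$, and define $X\in\mathfrak{X}(S)$ by $\iota_X\Omega_S=\eta_{n-1}|_S$. Assume that $X_y\in K_y$ for all $y\in S$, and that the linearization of $X$ at every zero has rank at least two. Then $X$ is admissible, and for all $V\in\mathfrak{X}(Y)$ and $h\in C^\infty(Y)$,
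\begin{equation}\label{eq:link}
(\Lie_V\theta+h\theta)(X)=L\big(\theta(V)|_S\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $X_y\in K_y$, we have $\theta(X)=0$ and $\iota_Xd\theta=\tilde c\,\theta$ on $TY|_S$, for some $\tilde c\in C^\infty(S)$. This function vanishes at the zeros of $X$. It follows that $\Lie_X(\theta|_S)=\tilde c\,\theta|_S$, and hence
\[
(\dv X)\,\iota_X\Omega_S=\Lie_X(\eta_{n-1}|_S)=n\tilde c\,\iota_X\Omega_S.
\]
So $\tilde c=c$ on the dense set $\{X\neq0\}$, and therefore everywhere. In particular, $\dv X$ vanishes at the zeros of $X$, so $X$ is admissible. Finally,
\[
(\Lie_V\theta+h\theta)(X)=X(\theta(V))+d\theta(V,X)=X(\theta(V))-c\,\theta(V).\qedhere
\]
\end{proof}

In the next two statements, $D$ is as in Thm.~\ref{thm:main}, and we assume that it is \emph{infinitesimally stable but not contact}. By Lemma~\ref{lem:classical}, either $r=m-1$ or $(r,m)=(2,4)$.

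\begin{prop}\label{prop:char}
There exist a non-empty closed $\tau$-invariant submanifold $S\subset Y$, a volume form $\Omega_S$, and an odd vector field $X\in\mathfrak{X}(Y)$ tangent to $S$, such that $(S,\Omega_S,X|_S)$ satisfies the hypotheses of Lemma~\ref{lem:link}.
\end{prop}

\begin{proof}
\underline{Case $\dim Y=2n$.} Here $D$ is a two-sided hyperplane distribution. This means that $Y$ has a volume form $\Omega_S$ with $\tau^*\Omega_S=(-1)^{n+1}\Omega_S$. We take $S=Y$ and define $X$ by $\iota_X\Omega_S=\eta_{n-1}$. Since $\tau^*\eta_{n-1}=(-1)^n\eta_{n-1}$, the vector field $X$ is odd.

By Prop.~\ref{prop:three}, $\dim K_y$ equals $1$ or $3$. In the first case, $X_y$ spans $\ker(\eta_{n-1})_y=K_y$. In the second case $X_y=0$, and \eqref{eq:components} applies with $s+1=n-1$. By Lemma~\ref{lem:independent}, three components of $\eta_{n-1}$ then have independent differentials at $y$. So the linearization of $X$ at $y$ has rank at least three.

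\vspace{0.2cm}
\noindent\underline{Case $\dim Y=2n+1$.} Fix a positive $\tau$-invariant density on $Y$, and represent it locally by a volume form $\Omega$. Define $P$, $\nu$ and $X$ by
\[
\eta_n=P\,\Omega,\qquad \nu:=dP\wedge\eta_{n-1},\qquad \iota_X\Omega=\nu.
\]
Changing the sign of $\Omega$ does not affect $X$, so $X$ is globally defined. Changing the sign of $\theta$ changes the sign of $X$, so $X$ is odd. Moreover $X(P)=0$, because $dP\wedge\nu=0$.

Let $S:=\{\eta_n=0\}$. If $r=m-1$, then $S$ is non-empty because $D$ is not contact. If $(r,m)=(2,4)$, it is non-empty by Lemma~\ref{lem:24}. For $y\in S$, Prop.~\ref{prop:three} and Lemma~\ref{lem:24} show that $\dim K_y=2$ and that $d\pi$ is injective on $K_y$.

\vspace{0.2cm}
\noindent\underline{Claim:} For $y\in S$, we have $dP_y\neq0$. If $X_y=0$, then the linearization of $X$ has rank at least two on $\ker dP_y$.

\vspace{0.1cm}
\noindent
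Choose $x_1,x_2\in C^\infty(N)$ which vanish at $\pi(y)$ and whose differentials are independent on $K_y$. Choose a section of $TN/D$ whose associated fiberwise linear function $f$ on $Y$ satisfies $f(y)=1$. The forms
\[
\beta_0=fx_1\,dx_2,\qquad \beta_1=\tfrac12fx_1^2\,dx_2,\qquad \beta_2=-\tfrac12fx_2^2\,dx_1
\]
are linear, so $\beta_i=\Lie_{V_i}\theta+h_i\theta$ by Lemma~\ref{lem:trivial}. We compute the variations of $P$ and $\nu$ along $\beta_i$ in two ways, keeping $\Omega$ fixed. On one hand, \eqref{eq:var2} gives
\begin{equation}\label{eq:Pnu}
\dot P=V_i(P)+k_iP,\qquad \dot\nu=\Lie_{V_i}\nu+(k_i+nh_i)\nu+P\,dk_i\wedge\eta_{n-1},
\end{equation}
where $k_i=\dv_\Omega V_i+(n+1)h_i$. On the other hand, we can use \eqref{eq:var1}. Define $b\neq0$ by $n\,\eta_{n-1}\wedge dx_1\wedge dx_2=b\,\Omega$ at $y$.

For $\beta_0$ we find $\dot P(y)=b$. So $dP_y(V_0)=b\neq0$ by \eqref{eq:Pnu}.

For $i=1,2$, we have $\beta_i=0$ and $d\beta_i=x_i\,dx_1\wedge dx_2$, up to terms vanishing to second order at $y$. Hence $\dot P=b\,x_i$ up to such terms, and $\dot\eta_{n-1}$ vanishes at $y$. This gives $\dot\nu=b\,dx_i\wedge\eta_{n-1}$ at $y$. If $X_y=0$, then \eqref{eq:Pnu} yields at $y$ that
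\[
dP(V_i)=0\qquad\text{and}\qquad \iota_{[V_i,X]}\Omega=\Lie_{V_i}\nu=b\,dx_i\wedge\eta_{n-1}.
\]
The two forms on the right are independent, and $[V_i,X]_y$ is the linearization of $X$ applied to $(V_i)_y$. This proves the claim.

\vspace{0.2cm}

By the claim, $S$ is a closed hypersurface, $X$ is tangent to it, and $X|_S$ satisfies the rank condition. The equation $\Omega=-dP\wedge\Omega_S$ along $S$ defines a volume form $\Omega_S$ on $S$, which does not depend on the sign of $\Omega$. It satisfies $\iota_X\Omega_S=\eta_{n-1}|_S$. Finally, at $y\in S$ we can choose a basis $\zeta_1,\zeta_2$ of $K_y$ with $\eta_{n-1}=\iota_{\zeta_2}\iota_{\zeta_1}\Omega$. For any such basis, the definition of $X$ gives
\begin{equation}\label{eq:X}
X_y=dP(\zeta_2)\,\zeta_1-dP(\zeta_1)\,\zeta_2.
\end{equation}
In particular, $X_y\in K_y$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $S$ and $X$ be as constructed in Prop.~\ref{prop:char}.
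\begin{enumerate}
\item There are a linear form $\beta_+$ and $\epsilon>0$ such that $\beta_+(X)\geq\epsilon|X|^2$ on $S$.
\item There is an open, dense, $\tau$-invariant subset $S^\circ\subset S$ such that every even function in $C^\infty_c(S^\circ)$ equals $\beta(X)|_S$ for some linear form $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $r=m-1$, take a $\tau$-invariant metric on $Y$ and set $\beta_+=\langle X,-\rangle$. This form is odd, hence linear.

If $(r,m)=(2,4)$, we use the notation of \S\ref{sec:24}. The local volume form $\Omega_0=\theta\wedge d\varphi\wedge\theta'\wedge\varepsilon_1\wedge\varepsilon_2$ satisfies $\eta_2=2a\,\Omega_0$. Along $S$ we also have $\eta_1=\iota_{\zeta_2}\iota_{\zeta_1}\Omega_0$, since both sides have kernel $K_y$ and take the value $1$ on $(R,\partial_\varphi,R')$. Multiplying the volume form by a function $w$ multiplies $X|_S$ by $w^{-2}$. So writing $\Omega=w\,\Omega_0$, we get from \eqref{eq:X} and Lemma~\ref{lem:24} that
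\[
X=2w^{-2}(b_2\zeta_1-b_1\zeta_2)\qquad\text{on}\ S.
\]
The locally defined form $b_2\varepsilon_1-b_1\varepsilon_2$ is linear. Its value on $X|_S$ is $2w^{-2}(b_1^2+b_2^2)$, which is locally comparable to $|X|^2$. We obtain $\beta_+$ by patching these forms with a partition of unity on $N$.

(2) We first find $S^\circ\subset\{X\neq0\}$ such that every even function in $C^\infty_c(S^\circ)$ is the pullback to $S$ of a smooth function on $N$. If $r=m-1$, we take $S^\circ=S\cap\{X\neq0\}$. This works because $S/\tau$ is a closed submanifold of $N$.

If $(r,m)=(2,4)$, let $N_0\subset N$ be the closed set given locally by $a_1=a_2=0$. It satisfies $\pi^{-1}(N_0)\subset S$. By the claim in the previous proof, $da=\cos\varphi\,da_1+\sin\varphi\,da_2$ is non-zero over $N_0$ for every $\varphi$. So $N_0$ has codimension two, and $\pi^{-1}(N_0)$ is nowhere dense in the four-manifold $S$. Over $N\setminus N_0$, the map $\pi|_S$ is a double cover with deck transformation $\tau$. Hence $S^\circ=(S\cap\{X\neq0\})\setminus\pi^{-1}(N_0)$ has the required property.

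Now let $g\in C^\infty_c(S^\circ)$ be even. Then $g/\beta_+(X)$ is also an even function in $C^\infty_c(S^\circ)$, so it is the pullback of some $F\in C^\infty(N)$. The linear form $\beta=F\beta_+$ satisfies $\beta(X)|_S=g$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Lemma~\ref{lem:classical}, it remains to show that an infinitesimally stable $D$ is contact. Suppose that it is not, and take $S$ and $X$ from Prop.~\ref{prop:char}. Then $X|_S$ is admissible. By Lemma~\ref{lem:trivial} and \eqref{eq:link}, for every linear form $\beta$ there is an odd function $u\in C^\infty(S)$ such that
\[
\beta(X)|_S=Lu.
\]
Applying this to the form $\beta_+$ of Lemma~\ref{lem:positive}~(1), we get an odd function $v$ with $Lv\geq\epsilon|X|^2$. By Thm.~\ref{thm:equation}, some even function in $C^\infty_c(S^\circ)$ is not in the image of $L$. But by Lemma~\ref{lem:positive}~(2), this function equals $\beta(X)|_S$ for a linear form $\beta$. This contradiction finishes the proof.
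\end{proof}

\begin{remark}\label{rem:open}
The proof uses that first order deformations, evaluated along the characteristics, are sections of a trivial line bundle, so that one of them is positive. For line fields in dimension at least three, the corresponding bundle has higher rank. For hyperplane distributions in even dimension that are not two-sided, it is a non-trivial line bundle. We do not know whether there are stable distributions of these two kinds.
\end{remark}

\section{Application to the coisotropic deformation problem}\label{sec:application}

Let $C$ be a closed submanifold of a contact manifold $(M,\xi)$. We say that $C$ is \textbf{rigid among all submanifolds} if for every smooth path of embeddings $\Phi_t\colon C\to M$ starting at the inclusion, there is a contact isotopy $\psi_t$, defined near $C$, with $\Phi_t(C)=\psi_t(C)$ for small $t$. Recall that $C$ is a \textbf{contact submanifold} if it is transverse to $\xi$ and $\xi_C:=TC\cap\xi$ is a contact structure.

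\begin{thm}\label{thm:sub}
Let $C\subset(M,\xi)$ be a closed connected submanifold of dimension $m\geq2$. If $m=2n$ is even, assume that $w_1(C)=(n+1)\,w_1(TM/\xi)|_C$. Then the following are equivalent:
\begin{enumerate}
\item $C$ is rigid among all submanifolds,
\item every section of $TM|_C$ is the sum of a vector field on $C$ and the restriction of a contact vector field defined near $C$,
\item $C$ is a contact submanifold.
\end{enumerate}
\end{thm}

\begin{proof}
$(3)\Rightarrow(1)$. For small $t$, the submanifolds $\Phi_t(C)$ are contact. By Gray's theorem, we can reparametrize the $\Phi_t$ so that they are contact embeddings of $(C,\xi_C)$. An isotopy of contact embeddings of a closed contact manifold extends to an ambient contact isotopy \cite[Thm.~2.6.12]{geiges}. If $\xi$ is not coorientable, the same construction applies with Hamiltonians valued in $TM/\xi$.

$(1)\Rightarrow(2)$. Given a section of $TM|_C$, choose $\Phi_t$ with this initial velocity. Then $\psi_t^{-1}\circ\Phi_t$ is an isotopy of $C$, and differentiating at $t=0$ gives the decomposition.

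$(2)\Rightarrow(3)$. Take $\sigma\in\Omega^1(C,(TM/\xi)|_C)$ and extend it to $TM|_C$. Since the curvature of $\xi$ is non-degenerate, there is $Z\in\Gamma(\xi|_C)$ such that $\alpha\circ\sigma-\iota_Zd\alpha$ is a multiple of $\alpha$, for every local contact form $\alpha$. Write $Z=Z'+V$, where $Z'$ is a contact vector field and $V\in\mathfrak{X}(C)$. Let $\alpha_C$ be the pullback of $\alpha$ to $C$. As $\alpha(Z)=0$, Cartan's formula shows that $\iota_Zd\alpha$ restricts to $(\Lie_{Z'}\alpha)|_{TC}+\Lie_V\alpha_C$ on $TC$. Therefore
\begin{equation}\label{eq:sub}
\alpha\circ\sigma=\Lie_V\alpha_C+h\,\alpha_C
\end{equation}
for some function $h$.

\vspace{0.2cm}
\noindent\underline{Claim:} $C$ is transverse to $\xi$.

\vspace{0.1cm}
\noindent
Suppose that $\alpha_C$ vanishes at the origin of a chart, with linear part $\sum b_{ij}x_j\,dx_i$. The $1$-jet of the right hand side of \eqref{eq:sub} at the origin depends linearly on $V(0)$, on $h(0)$ and on the linear part $A$ of $V$. The contribution of $A$ is the linear form with matrix $bA+A^Tb$. That of $h(0)$ has the same shape, with $A=\frac12h(0)I$. By Lemma~\ref{lem:bilinear}, these $1$-jets span a space of dimension less than $m+m^2$. But the $1$-jet of the left hand side is arbitrary. This proves the claim.

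\vspace{0.2cm}

So $\xi_C$ is a hyperplane distribution with $TC/\xi_C\cong(TM/\xi)|_C$, and it is two-sided if $m$ is even. By \eqref{eq:delta} and \eqref{eq:sub}, it is infinitesimally stable. Thm.~\ref{thm:main} shows that it is a contact structure.
\end{proof}

Now let $C$ be a closed connected hypersurface in $(M^{2n+1},\xi)$, with $n\geq1$. Since $\wedge^{2n+1}TM\cong(TM/\xi)^{\otimes(n+1)}$, the condition on $w_1(C)$ in Thm.~\ref{thm:sub} says exactly that $C$ is two-sided. Hypersurfaces are always coisotropic and never contact submanifolds. Hence \emph{no closed two-sided hypersurface is rigid as a coisotropic submanifold}.

If $C$ is regular, i.e.\ transverse to $\xi$, we can say more. The characteristic foliation $\F$ is then one-dimensional, and the line bundle $\ell=TC/\xi_C$ carries the $T\F$-connection
\[
\nabla^\ell_W(V\ \text{mod}\ \xi_C)=[W,V]\ \text{mod}\ \xi_C.
\]
First order deformations of $C$ modulo contact isotopies form the cohomology group $H^1(\F,\ell)$, see \cite{LOTV,GT}. Recall also that $C$ is \textbf{convex} if some contact vector field is transverse to it \cite{giroux}.

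\begin{cor}\label{cor:H1}
Let $C\subset(M,\xi)$ be a closed, connected, two-sided regular hypersurface. If some nowhere vanishing element of $\Omega^1(\F,\ell)$ is exact, then $H^1(\F,\ell)$ is infinite dimensional. This is the case when $C$ is convex. In all cases, $H^1(\F,\ell)\neq0$.
\end{cor}

\begin{proof}
Form $Y$ for $D=\xi_C$, and define $S=Y$ and $X$ as in the first case of Prop.~\ref{prop:char}. Here $\dim K_y=1$ everywhere, so $X$ has no zeros and Lemma~\ref{lem:link} applies. Sections of $\ell$ are odd functions on $Y$. Evaluation on $X$ identifies $\Omega^1(\F,\ell)$ with the even functions, so in particular nowhere vanishing elements exist. Since $\theta([X,V])=(\Lie_V\theta)(X)$, the equation \eqref{eq:link} identifies $d_{\nabla^\ell}$ with $L$.

If no nowhere vanishing element is exact, then $H^1(\F,\ell)\neq0$. Otherwise there is an odd function $v$ with $Lv>0$, and $H^1(\F,\ell)$ is infinite dimensional by Thm.~\ref{thm:equation}.

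Finally, let $Z$ be a contact vector field transverse to $C$, and let $v$ be the odd function given by $Z\ \text{mod}\ \xi$. Locally we identify $Y$ with $C$ and extend $\theta$ to a contact form $\alpha$. Then $0=(\Lie_Z\alpha)(X)=X(v)+d\alpha(Z,X)$, so
\[
Lv=(\iota_Xd\alpha-c\,\alpha)(Z).
\]
The covector $\iota_Xd\alpha-c\,\alpha$ vanishes on $TC$ and is non-zero on $\xi$. Hence its kernel is $TC$, and $Lv$ vanishes nowhere.
\end{proof}

\begin{remark}
By \cite[Prop.~3.1]{GT}, the group $H^1(\F,\ell)$ injects into $H^1(\F,N\F)$. So the characteristic foliation of a hypersurface as in Cor.~\ref{cor:H1} is never infinitesimally rigid either.
\end{remark}

\begin{cor}
Let $1\leq k\leq n$. Some contact manifold of dimension $2n+1$ contains a closed regular coisotropic submanifold of codimension $k$, with orientable normal bundle, that is rigid among coisotropic submanifolds, if and only if $k\geq2$.
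\end{cor}

\begin{proof}
The case $k=1$ was excluded above. For $k\geq2$, equip $C=S^k\times S^{2(n-k)+1}$ with the pullback of the standard contact form on the second factor. Then $C$ is a regular coisotropic submanifold of its contact thickening \cite[\S1.1]{GT}, with normal bundle $T^*\F$. Its characteristic foliation is a fibration with fiber $S^k$, and $H^1(S^k)=0$. So $C$ is rigid by the result \cite[Cor.~5.1]{GT} recalled in the Introduction.
\end{proof}

\begin{ex}
The conclusion $H^1(\F,\ell)\neq0$ in Cor.~\ref{cor:H1} cannot be improved in general. Consider $\mathbb{T}^3$ with the contact form $\cos z\,dx+\sin z\,dy$, and let $C=\{z=z_0\}$, where $\tan z_0$ is a Diophantine irrational number. The induced one-form on $C$ is closed. So $L$ is differentiation along a constant vector field with Diophantine slope, and Fourier series give $H^1(\F,\ell)\cong\R$. Here $\F$ has neither closed nor wandering leaves, and the cohomology is spanned by a nowhere vanishing element.
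\end{ex}

\appendix

\section{Two algebraic lemmas}

The first lemma bounds the jets of solutions to a scalar linear equation. We write $J_k=\binom{k+d}{d}$ for the dimension of the space of $k$-jets of functions at a point of $\R^d$.

\begin{lemma}\label{lem:jets}
Let $\mathcal{E}$ be a scalar linear differential operator of order $s$ near $y\in\R^d$, whose principal symbol at $y$ is a non-zero polynomial. For $k\geq s$, the $k$-jets at $y$ of solutions to $\mathcal{E}w=0$ span a space of dimension at most $J_k-J_{k-s}$.
\end{lemma}

\begin{proof}
These jets lie in the kernel of the map from $k$-jets to $(k-s)$-jets induced by $\mathcal{E}$, so it suffices to show that this map is surjective. Filter both spaces by order of vanishing. On the graded pieces, $\mathcal{E}$ acts as the constant coefficient operator given by its principal symbol at $y$, from homogeneous polynomials of degree $i+s$ to those of degree $i$. The transpose of this map is multiplication by the symbol, which is injective. So all graded maps are surjective, and the lemma follows.
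\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $b$ be a real $m\times m$ matrix with $m\geq2$. Then the endomorphism $A\mapsto bA+A^Tb$ of the space of $m\times m$ matrices is not surjective.
\end{lemma}

\begin{proof}
Suppose first that $b$ is invertible, and set $\Sigma=b^{-1}b^T$. Then $\Sigma^Tb=b\Sigma^{-1}$ and $(\Sigma^{-1})^Tb=b\Sigma$, so $A=\Sigma-\Sigma^{-1}$ lies in the kernel. This matrix is non-zero for all $b$ near $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)\oplus I_{m-2}$. The determinant of the endomorphism is thus a polynomial in $b$ which vanishes on an open set. Hence it vanishes identically.
\end{proof}

\end{document}
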